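# A short existence proof for Eulerian visco-elastodynamics at large strains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roubíček proved the existence of weak solutions satisfying the energy balance for compressible viscoelastic solids with second-grade viscosity in the Eulerian frame, both at finite strain and in a linearized variant. We give one short proof for both models. We make the rates piecewise constant in time, solve the transport equations exactly, and impose the time-integrated balance of forces at the nodes. The chain rule then remains exact. The scheme is therefore stable without convexity or regularization, and one passage to the limit suffices.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $I=[0,T]$ and $Q=(0,T)\times\Omega$. An integral without limits is over $\Omega$, and $\|\cdot\|_\sigma$ is the norm of $L^\sigma(\Omega)$. A dot denotes $\partial_t+v\cdot\nabla$. The symmetric and skew parts of $\nabla v$ are $\varepsilon(v)$ and $\omega$, and dev is the trace-free part.

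The density $\rho$ and the velocity $v$ satisfy
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\tag{1}$$
$$\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)=\operatorname{div}\big(S+\mathbb D\varepsilon(v)-\operatorname{div}(\mu|\nabla^2v|^{p-2}\nabla^2v)\big)+\rho g.\tag{2}$$

In **model F** (finite strain), the elastic distortion $F$ and the inelastic rate $\Pi$ satisfy
$$\dot F=(\nabla v)F-F\Pi,\qquad S=\varphi'(F)F^\top+\varphi(F)\mathbb I,\tag{3F}$$
$$G\Pi-\operatorname{div}(\nu|\nabla\Pi|^{q-2}\nabla\Pi)=M:=\operatorname{dev}(F^\top\varphi'(F)).\tag{4}$$

In **model E** (linearized), the symmetric strain $E$ satisfies
$$\dot E=\omega E-E\omega+\varepsilon(v)-R\operatorname{dev}\varphi'(E),\qquad S=\varphi'(E)+\varphi(E)\mathbb I.\tag{3E}$$

We write $u$ for $F$ or $E$. On $\partial\Omega$ we impose $v\cdot n=0$. The other boundary conditions are the natural ones.

**Hypotheses.** Let $p,q,r>3$, $\mu,\nu,G>0$ and $R\ge0$. Let $\mathbb D$ be symmetric and positive definite on symmetric matrices. Let $g\in L^1(I;L^\infty)$, $v_0\in L^2$, and $\rho_0\in W^{1,r}$ with $\min\rho_0>0$. The stored energy $\varphi$ is $C^1$ and bounded below. In addition:

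- **Model F.** The energy $\varphi$ is defined on $\mathrm{GL}^+_3=\{\det F>0\}$, and $F_0\in W^{1,r}$ with $\min\det F_0>0$.
- **Model E.** We have $E_0\in H^1$ and $|\varphi'(E)|\le C(1+|E|)$. The matrix $\varphi'(E)$ commutes with $E$, and $E\mapsto\operatorname{dev}\varphi'(E)+\lambda E$ is monotone for some $\lambda\ge0$.

**Notation.** Put
$$V=\{w\in W^{2,p}(\Omega;\mathbb R^3):w\cdot n=0\},\qquad Y=\{\Xi\in W^{1,q}(\Omega;\mathbb R^{3\times3}):\operatorname{tr}\Xi=0\}.$$
In model E take $Y=\{0\}$ and $M=0$ instead. (Taking $Y=\{0\}$ in model F drops (4) and gives the Kelvin–Voigt case, with the same proof.) The space $V$ is dense in $L^2$ and compactly embedded in $C^1(\overline\Omega)$. Set
$$Z=V\times Y,\qquad \mathcal Z=L^p(I;V)\times L^q(I;Y),\qquad \mathcal U_\sigma=L^\infty(I;W^{1,\sigma})\cap H^1(I;L^\sigma).$$

For $z=(v,\Pi)$ and $\zeta=(w,\Xi)$ in $Z$, define the viscous, elastic and convective forces by
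$$\langle Az,\zeta\rangle=\int\mathbb D\varepsilon(v):\varepsilon(w)+\mu|\nabla^2v|^{p-2}\nabla^2v:\nabla^2w+G\,\Pi:\Xi+\nu|\nabla\Pi|^{q-2}\nabla\Pi:\nabla\Xi,$$
$$\langle B(u),\zeta\rangle=\int S:\nabla w-M:\Xi,\qquad \langle\Theta(\rho,v),\zeta\rangle=\int\rho\,v\otimes v:\nabla w.$$
The operator $A$ is bounded, continuous and monotone, both from $Z$ to $Z^*$ and from $\mathcal Z$ to $\mathcal Z^*$.

Finally, let $K(t)=\frac12\int\rho(t)|v(t)|^2$ and, according to the model,
$$\Phi(t)=\int\varphi(F(t))\qquad\text{or}\qquad\Phi(t)=\int\varphi(E(t))+R\int_0^t\!\!\int|\operatorname{dev}\varphi'(E)|^2 .$$

**Theorem.** *In either model there exist $z=(v,\Pi)\in\mathcal Z$, $\rho$ and $u$ with the following properties.*

*(i) We have $\rho\in\mathcal U_{\min(r,p)}$, and $F\in\mathcal U_{\min(r,p,q)}$ or $E\in\mathcal U_2$. Equations (1) and (3) hold a.e., with the given initial values. The functions $\rho$ and $F$ are continuous on $\overline Q$, with $\min\rho>0$ and $\min\det F>0$.*

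*(ii) The map $v:I\to L^2$ is bounded and weakly continuous. With $f=Az+B(u)-\Theta(\rho,v)$, for all $t\in I$ and $\zeta=(w,\Xi)\in Z$,*
$$\int\rho(t)v(t)\cdot w-\int\rho_0v_0\cdot w+\int_0^t\langle f,\zeta\rangle=\int_0^t\!\!\int\rho g\cdot w.\tag{5}$$

*(iii) For every $t\in I$ the energy balance holds:*
$$K(t)+\Phi(t)+\int_0^t\langle Az,z\rangle=K(0)+\Phi(0)+\int_0^t\!\!\int\rho g\cdot v.$$

For any $f\in\mathcal Z^*$, identity (5) implies that $\rho v\in W^{1,1}(I;V^*)$ and that the $Y^*$-component of $f$ vanishes. By the product rule, it extends to test functions $w\in W^{1,p}(0,t;V)$ and $\Xi\in L^q(0,t;Y)$:
$$\Big[\int\rho v\cdot w\Big]_0^t-\int_0^t\!\!\int\rho v\cdot\partial_tw+\int_0^t\langle f,(w,\Xi)\rangle=\int_0^t\!\!\int\rho g\cdot w.\tag{6}$$
For the $f$ of the theorem, $\Xi=0$ gives the weak momentum equation of [1], and $w=0$ gives the weak form of (4). All terms of (4) are trace-free. Hence $\operatorname{div}(|\nabla\Pi|^{q-2}\nabla\Pi)=(G\Pi-M)/\nu\in L^2(Q)$, and (4) holds a.e.

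### Relation to the statements in [1]

Model F is Proposition 3.2 of [1], without its assumptions that $\varphi$ is convex in $(F,\det F)$ and blows up as $\det F\to0$.

Model E is Proposition 2.2 of [1]. There $\varphi$ is convex and has the isotropic form $\varphi_1(\operatorname{tr}E)+\varphi_2(|\operatorname{dev}E|)$ fixed in [1, §2.1]. Then $\operatorname{dev}\varphi'(E)$ is a multiple of $\operatorname{dev}E$ and is the gradient of the convex function $\varphi(\operatorname{dev}E)$. So our hypotheses hold with $\lambda=0$.

On four points we state the result as the proof in [1] requires it.

1. **Sign.** The flow rule is printed in [1] with $-M$. The energy balance asserted there requires $+M$, as in (4).
2. **Symmetry.** In [1], $S$ is tested with $\varepsilon(w)$ and $\Pi$ is symmetric, which presupposes that $S$ and $M$ are symmetric. In that case $S:\nabla w=S:\varepsilon(w)$, and our $\Pi$ is symmetric by uniqueness for (4).
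3. **Lower bound.** The a priori bounds in [1] are read off from the energy inequality, which uses $\inf\varphi>-\infty$. This condition is tacit in its Proposition 3.2, and we list it.
4. **Exponent.** For $r\le\min(p,q)$ (in model E, $r\le p$), part (i) is the $W^{1,r}$ regularity stated in [1]. That restriction is not printed in [1]. However, the bound is derived there from the transport equations, whose coefficients $\nabla v$ and $\Pi$ lie only in $W^{1,p}$ and $W^{1,q}$, and this cannot give more. For example, $v=0$, $F_0=\mathbb I$ and $\Pi=\operatorname{diag}(\pi(x),-\pi(x),0)$ give $F_{11}=e^{-t\pi}$.

We claim nothing for energies unbounded below or for higher exponents. The literal wording of [1] includes these cases, but its proof does not.

## 2. Earlier proofs and what is new

The proof in [1] applies the backward Euler formula to every equation. This loses the chain rule, so it needs a convex energy and a separate unknown for $\det F$. It also adds:

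- artificial diffusion in each transport equation;
- a cut-off of the density;
- a compensating force and a damping force;
- a Yosida approximation and a strong convexification of $\varphi$.

It then takes three successive limits, using a transport lemma from [2]. The backward Euler approach is extended to a thermally coupled linearized model in [5].

The other known route combines a Galerkin or semi-Galerkin approximation with a regularization that must then be removed. It was used for related models by Roubíček [2, 4] and by Roubíček and Tomassetti [3], and it already admits nonconvex energies.

**What is new** is the scheme (11) below and the resulting proof. The scheme has one parameter and no regularization, cut-off or Galerkin basis. It is solvable and stable for every step size without convexity, and it treats both models at once. The transport theory is needed only for velocities that are piecewise constant in time, where it reduces to classical ODE theory. We prove it in Section 3.

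The ingredients have precedents. Multipolar viscosity was used to control the density by Nečas, Novotný and Šilhavý [6]. Time stepping along flows appears in [7, 8]. Averaging a force over a step to keep the energy identity exact is the idea of discrete gradient methods [9]. Step 4 adapts the classical proof of the Navier–Stokes energy equality (see [10]), and Step 5 is Minty's trick.

Besides standard facts on Sobolev spaces and ODEs, we use one textbook result.

**Brezis' theorem** [11, Proposition 27.6 and Theorem 27.A]. *Let $Z$ be a separable reflexive Banach space. Let $\mathcal A:Z\to Z^*$ be the sum of a bounded continuous monotone operator and an operator that maps weakly convergent sequences to strongly convergent ones. If $\langle\mathcal Az,z\rangle/\|z\|\to\infty$ as $\|z\|\to\infty$, then $\mathcal A$ has a zero.*

## 3. Transport

Fix $\beta>3$, $2\le\sigma\le\beta$ and $u_0\in W^{1,\sigma}(\Omega;\mathbb R^d)$. Let $N:\mathbb R^d\to\mathbb R^d$ be continuous and monotone, with at most linear growth. Consider
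$$\dot u=\Lambda u+b-N(u),\qquad u(0)=u_0,\tag{7}$$
with coefficients $(v,\Lambda,b)\in L^2(I;V\times W^{1,\beta}\times W^{1,\beta})$, where $\Lambda$ is matrix-valued.

**Lemma 1.** *(a) If the coefficients are step functions of time, then (7) has exactly one solution in $\mathcal U_\sigma$. Its norm is bounded in terms of the norm of the coefficients, independently of the number of steps.*

*(b) If such coefficients converge weakly, then a subsequence of the solutions converges in $C(I;L^\sigma)$, and in $C(\overline Q)$ if $\sigma>3$. The limit lies in $\mathcal U_\sigma$ and solves (7) with the limit coefficients.*

*Proof.* (a) Extend $v$ by a bounded linear extension operator into $W^{2,p}(\mathbb R^3)\subset C_b^1(\mathbb R^3)$, and let $X_t$ be its flow. Both $X_t$ and $X_t^{-1}$ have Lipschitz constant at most $\exp(C\int_0^T\|v\|_V)$.

We claim that $X_t(\Omega)=\Omega$. It suffices to treat a time-independent $v$ and $t\in\mathbb R$. The locally Lipschitz function $\psi(t,x)=\operatorname{dist}(X_t(x),\Omega)$ satisfies $\psi(t+h,x)=\psi(t,X_h(x))$, so $\partial_t\psi=v\cdot\nabla\psi$ a.e. Since $v\cdot n=0$,
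$$\frac{d}{dt}\int\psi=-\int\psi\operatorname{div}v .$$
Now $\psi\ge0$, and $\psi(0,\cdot)=0$ in $\Omega$. Gronwall's inequality gives $\psi=0$ on $\mathbb R\times\Omega$. Thus the open set $X_t(\Omega)$ lies in the interior of $\overline\Omega$, which is $\Omega$. The same holds for $X_{-t}$, and the claim follows.

Let a hat denote composition with the bi-Lipschitz map $(t,a)\mapsto(t,X_t(a))$ of $Q$ onto itself. This composition preserves $H^1(Q)$. In that class, (7) is equivalent to the ODEs
$$\partial_t\hat u=\hat\Lambda\hat u+\hat b-N(\hat u),\qquad\hat u(0,a)=u_0(a)\qquad\text{for a.e. }a\in\Omega.$$
The coefficients are bounded in $L^1(I;L^\infty)$. Peano's theorem and Gronwall's inequality give solutions on $I$ with $|\hat u(t,a)|\le C(1+|u_0(a)|)$.

Let $\delta$ denote the difference of values at $a+h$ and $a$. Subtract the two ODEs, multiply by $\delta\hat u$, and drop the $N$-term by monotonicity. Gronwall's inequality yields
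$$|\delta\hat u(t)|\le C|\delta u_0|+C(1+|u_0(a)|)\int_0^T\big(|\delta\hat\Lambda|+|\delta\hat b|\big).$$
The same computation gives uniqueness and continuous dependence on $(a,u_0(a))$, hence measurability.

Define $\kappa\le\infty$ by $1/\sigma=1/\kappa+1/\beta$. Since $\beta>3$, we have $W^{1,\sigma}\subset L^\kappa$. Take $L^\sigma$ norms over compact subsets of $\Omega$. Hölder's inequality and the difference-quotient characterization of Sobolev spaces give
$$\|\nabla\hat u(t)\|_\sigma\le C\|\nabla u_0\|_\sigma+C(1+\|u_0\|_\kappa)\int_0^T\big(\|\nabla\hat\Lambda\|_\beta+\|\nabla\hat b\|_\beta\big)\le C.$$
So $\hat u\in H^1(Q)$, and $u$ solves (7) and is bounded in $L^\infty(I;W^{1,\sigma})$. Equation (7) then bounds $\partial_tu$ in $L^2(I;L^\sigma)$.

(b) By the Rellich and Arzelà–Ascoli theorems, $\mathcal U_\sigma$ embeds compactly in $C(I;L^\sigma)$, and in $C(\overline Q)$ if $\sigma>3$. Write $v\cdot\nabla u=\operatorname{div}(u\otimes v)-u\operatorname{div}v$. Every product in (7) then has one weakly and one strongly convergent factor, and $N(u)$ converges strongly. So (7) passes to the limit in distributions, and hence holds a.e. ∎

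We call $(\rho,u)$ a *state* for $z$ if it satisfies part (i) of the theorem.

**Lemma 2.** *(a) Every step function $z:I\to Z$ has exactly one state. Its restriction to $[0,t]$ depends only on $z|_{[0,t]}$. With $L=\int_0^T\|\operatorname{div}v\|_\infty$,*
$$\rho\ge e^{-L}\min\rho_0,\qquad\det F\ge e^{-L}\min\det F_0.\tag{8}$$

*(b) Let step functions $z_j$ converge weakly to $z$ in $L^2(I;Z)$. Then $z$ has a state $(\rho,u)$ such that, along a subsequence, $\rho_j\to\rho$ uniformly and $B(u_j)\to B(u)$ in $C(I;Z^*)$.*

*(c) Every state has constant mass $m=\int\rho_0$ and satisfies*
$$\langle\Theta(\rho,v),z\rangle=\tfrac12\int\partial_t\rho\,|v|^2\quad\text{for a.e. }t,\tag{9}$$
$$\int_0^t\langle B(u),z\rangle=\Phi(t)-\Phi(0)\quad\text{for all }t.\tag{10}$$

*Proof.* (a) Equations (1) and (3F) have the form (7) with $b=N=0$, and with $\beta=p$ and $\beta=\min(p,q)$ respectively. For (3E), work in the symmetric matrices with $\beta=p$, $\sigma=2$ and
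$$\Lambda E=\omega E-E\omega+R\lambda E,\qquad b=\varepsilon(v),\qquad N(E)=R(\operatorname{dev}\varphi'(E)+\lambda E).$$
So Lemma 1 applies. Along trajectories $\dot\rho=-\rho\operatorname{div}v$. Since $\operatorname{tr}\Pi=0$, Liouville's formula gives $\dot J=J\operatorname{div}v$ for $J=\det F$. This proves (8).

(b) Apply Lemma 1(b), noting that (8) is uniform in $j$. In model F, the $F_j$ converge uniformly within a compact subset of $\mathrm{GL}_3^+$, so $S$ and $M$ converge uniformly. In model E, the map $E\mapsto S$ is continuous from $L^2$ to $L^1$, so $S$ converges in $C(I;L^1)$. This suffices because $V\subset C^1(\overline\Omega)$.

(c) Multiplying (1) by $1$ and by $|v|^2/2$ and integrating gives conservation of mass and (9). The chain rule applies to $u\in H^1(Q)$, because $F$ has compact range in $\mathrm{GL}_3^+$ and $\varphi'(E)$ grows at most linearly. It gives
$$\partial_t\varphi(u)+\operatorname{div}(\varphi(u)v)=\begin{cases}S:\nabla v-M:\Pi&\text{in model F},\\ S:\nabla v-R|\operatorname{dev}\varphi'(E)|^2&\text{in model E}.\end{cases}$$
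In model E we used $\varphi'(E):(\omega E-E\omega)=(\varphi'(E)E-E\varphi'(E)):\omega=0$. Integration gives (10). ∎

## 4. Proof of the theorem

### Step 1. The scheme

Let $T/\tau$ be an integer and $t_k=k\tau$. We seek a step function $z_\tau=(v_\tau,\Pi_\tau)$ with value $z_k=(v_k,\Pi_k)\in Z$ on $I_k=(t_{k-1},t_k]$. Let $(\rho_\tau,u_\tau)$ be its state. Put
$$\rho_k=\rho_\tau(t_k),\qquad K_k=\tfrac12\int\rho_k|v_k|^2,\qquad f_\tau=Az_\tau+B(u_\tau)-\Theta(\rho_\tau,v_\tau).$$
We require, for $k=1,\dots,T/\tau$ and all $\zeta=(w,\Xi)\in Z$,
$$\int(\rho_kv_k-\rho_{k-1}v_{k-1})\cdot w+\int_{I_k}\langle f_\tau,\zeta\rangle-\int_{I_k}\!\int\rho_k\,g\cdot w=0.\tag{11}$$
This is (5) at the nodes, with the density in the load term taken at the end of each step.

Suppose $z_1,\dots,z_{k-1}$ are known. The state on $I_k$ is then a function of $z_k$, so the left side of (11) defines $\langle\mathcal Az_k,\zeta\rangle$ for an operator $\mathcal A:Z\to Z^*$. The operator $\mathcal A-\tau A$ maps weakly convergent sequences to strongly convergent ones. This follows from Lemma 2(b), the uniqueness in Lemma 2(a), and the compactness of $V\subset C^1(\overline\Omega)$.

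Since $v_\tau$ is constant on $I_k$, (9) gives
$$\int_{I_k}\langle\Theta(\rho_\tau,v_k),z_k\rangle=\tfrac12\int(\rho_k-\rho_{k-1})|v_k|^2 .$$
Hence, for every $z_k\in Z$,
$$\langle\mathcal Az_k,z_k\rangle=K_k-K_{k-1}+\tfrac12\int\rho_{k-1}|v_k-v_{k-1}|^2+\int_{I_k}\langle Az_k+B(u_\tau),z_k\rangle-\int_{I_k}\!\int\rho_kg\cdot v_k.\tag{12}$$
By (10), the $B$-term equals $\Phi_\tau(t_k)-\Phi_\tau(t_{k-1})$, which is bounded below independently of $z_k$. The load term is at most $m\|g\|_{L^1(I;L^\infty)}\|v_k\|_\infty$ in absolute value. Also $K_k\ge0$ and $\min\rho_{k-1}>0$. So, with constants $c,C>0$ independent of $z_k$,
$$\langle\mathcal Az_k,z_k\rangle\ge c\big(\|v_k\|_2^2+\|\nabla^2v_k\|_p^p+\|\Pi_k\|_2^2+\|\nabla\Pi_k\|_q^q\big)-C(1+\|z_k\|_Z).$$
Thus $\mathcal A$ is coercive, and Brezis' theorem gives a solution $z_k$ of (11).

### Step 2. Bounds

From now on, constants do not depend on $\tau$. Let $\bar\rho_\tau=\rho_k$ on $I_k$. Summing (12) gives
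$$K_k+\int_0^{t_k}\langle Az_\tau+B(u_\tau),z_\tau\rangle\le K_0+\int_0^{t_k}\!\!\int\bar\rho_\tau g\cdot v_\tau.\tag{13}$$
The $B$-term is bounded below by (10). The last term is at most $\|g\|_{L^1(I;L^\infty)}(2m\max_jK_j)^{1/2}$. Therefore
$$\max_kK_k+\int_0^T\langle Az_\tau,z_\tau\rangle\le C.$$

In particular, $\operatorname{div}v_\tau$ is bounded in $L^2(Q)$ and its gradient is bounded in $L^p(Q)$. So $\operatorname{div}v_\tau$ is bounded in $L^2(I;L^\infty)$, and (8) keeps $\rho_\tau$ and $\det F_\tau$ away from zero. The bound on $K_k$ now bounds $v_\tau$ in $L^\infty(I;L^2)$, and hence in $L^p(I;V)$. Thus $z_\tau$ is bounded in $L^2(I;Z)$, and the states are bounded by Lemma 1(a).

In model F it follows that $M(F_\tau)$ is uniformly bounded. Taking $\zeta=(0,\Pi_k)$ in (11) then gives $\|\Pi_k\|_2\le C$. Altogether, $z_\tau$ is bounded in $\mathcal Z$. Since $B(u_\tau)$ and $\Theta(\rho_\tau,v_\tau)$ are bounded in $L^\infty(I;Z^*)$, both $Az_\tau$ and $f_\tau$ are bounded in $\mathcal Z^*$.

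### Step 3. The limit

Choose a sequence $\tau\to0$ along which
$$z_\tau\rightharpoonup z\ \text{ in }\mathcal Z,\qquad Az_\tau\rightharpoonup\chi\ \text{ and }\ f_\tau\rightharpoonup f\ \text{ in }\mathcal Z^*,$$
and the states converge as in Lemma 2(b). The limit state $(\rho,u)$ satisfies (i), and $\bar\rho_\tau\to\rho$ uniformly.

Fix $t>0$ and let $k$ be such that $t\in I_k$. Summing (11) gives
$$\int\bar\rho_\tau(t)v_\tau(t)\cdot w=\int\rho_0v_0\cdot w+\int_0^{t_k}\Big(\int\bar\rho_\tau g\cdot w-\langle f_\tau,\zeta\rangle\Big).$$
As $t_k\to t$, the right side converges, and its limit is continuous in $t$. Now $v_\tau(t)$ is bounded in $L^2$, $V$ is dense in $L^2$, and $\min\rho>0$. Hence $v_\tau(t)$ converges weakly in $L^2$ for every $t>0$.

By dominated convergence, this pointwise limit is a representative of $v$. With $v(0)=v_0$, it is bounded and weakly continuous in $L^2$. It satisfies (5), and therefore (6), with the weak limit $f$.

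The embedding $L^2\subset V^*$ is compact, so $v_\tau\to v$ in $L^2(I;V^*)$ by dominated convergence. The inequality $\|w\|_2^2\le\|w\|_V\|w\|_{V^*}$ then gives $v_\tau\to v$ in $L^2(Q)$. Hence $\rho_\tau v_\tau\otimes v_\tau\to\rho v\otimes v$ in $L^1(Q)$, and
$$f=\chi+B(u)-\Theta(\rho,v).$$

### Step 4. The energy identity

Fix $t\in(0,T]$ and $0<h<t$. In (6) take $\Xi=\Pi$ and
$$w_h(s)=\frac1{2h}\int_{(s-h,\,s+h)\cap(0,t)}v(s')\,ds'.$$
Let $h\to0$. Then $w_h\to v$ in $L^p(0,t;V)$, and $w_h$ stays bounded in $L^\infty(0,t;L^2)$. So the terms containing $f$ and $g$ tend to $\int_0^t\langle f,z\rangle$ and $\int_0^t\int\rho g\cdot v$.

By weak continuity, $w_h(0)\rightharpoonup\frac12v_0$ and $w_h(t)\rightharpoonup\frac12v(t)$ in $L^2$. So the bracket in (6) tends to $K(t)-K(0)$.

For the remaining term, a shift of the time variable gives
$$-\int_0^t\!\!\int\rho v\cdot\partial_tw_h=\frac12\int_0^{t-h}\!\!\int\frac{\rho(s+h)-\rho(s)}h\;v(s)\cdot v(s+h)\,ds\ \longrightarrow\ \frac12\int_0^t\!\!\int\partial_t\rho\,|v|^2.$$
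Here the difference quotient converges in $L^2$ of space-time because $\rho\in H^1(I;L^2)$. The product $v(s)\cdot v(s+h)$ does too, because $v\in L^\infty(I;L^2)\cap L^2(I;C(\overline\Omega))$.

By (9), this limit cancels the $\Theta$-term in $f$. We obtain, for every $t\in I$,
$$K(t)+\int_0^t\langle\chi+B(u),z\rangle=K(0)+\int_0^t\!\!\int\rho g\cdot v.\tag{14}$$

### Step 5. Identification of $\chi$

Let $\tau\to0$ in (13) with $t_k=T$. The $B$-term converges by Lemma 2(b), and the load term by dominated convergence. Also $K(T)\le\liminf K_{T/\tau}$, since $\sqrt{\rho_\tau(T)}\,v_\tau(T)\rightharpoonup\sqrt{\rho(T)}\,v(T)$ in $L^2$. Comparison with (14) gives
$$\limsup_{\tau\to0}\int_0^T\langle Az_\tau,z_\tau\rangle\le\int_0^T\langle\chi,z\rangle .$$
By monotonicity, $\int_0^T\langle\chi-Ay,z-y\rangle\ge0$ for all $y\in\mathcal Z$. Take $y=z-\theta\zeta$ with $\zeta\in\mathcal Z$, divide by $\theta>0$, and let $\theta\to0$. This gives $\chi=Az$, which proves (ii). Finally, (14) and (10) give (iii). ∎

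## References

1. T. Roubíček, *Time discretization in visco-elastodynamics at large displacements and strains in the Eulerian frame*, arXiv:2407.18799, version of 26 July 2024.
2. T. Roubíček, *Thermodynamics of viscoelastic solids, its Eulerian formulation, and existence of weak solutions*, arXiv:2203.06080.
3. T. Roubíček, G. Tomassetti, *Inhomogeneous finitely-strained thermoplasticity with hardening by an Eulerian approach*, arXiv:2304.05918.
4. T. Roubíček, *Visco-elastodynamics at large strains Eulerian*, Z. Angew. Math. Phys. 73 (2022), Art. 80.
5. T. Roubíček, *Time discretization in convected linearized thermo-visco-elastodynamics at large displacements*, ESAIM Math. Model. Numer. Anal. 60 (2026), 347–376.
6. J. Nečas, A. Novotný, M. Šilhavý, *Global solution to the compressible isothermal multipolar fluid*, J. Math. Anal. Appl. 162 (1991), 223–241.
7. O. Pironneau, *On the transport-diffusion algorithm and its applications to the Navier–Stokes equations*, Numer. Math. 38 (1982), 309–332.
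8. B. Benešová, M. Kampschulte, S. Schwarzacher, *A variational approach to hyperbolic evolutions and fluid-structure interactions*, J. Eur. Math. Soc. 26 (2024).
9. R. I. McLachlan, G. R. W. Quispel, N. Robidoux, *Geometric integration using discrete gradients*, Phil. Trans. R. Soc. Lond. A 357 (1999), 1021–1045.
10. M. Shinbrot, *The energy equation for the Navier–Stokes system*, SIAM J. Math. Anal. 5 (1974), 948–954.
11. E. Zeidler, *Nonlinear Functional Analysis and its Applications II/B: Nonlinear Monotone Operators*, Springer, 1990.
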